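\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\ensuremath{\mathcal{F}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\id}{\mathrm{id}}

\title{Compressed words in fully residually free groups, uniformly in the presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finitely generated fully residually free group ($\F$-group) with a presentation of size $m$ embeds in an iterated extension of centralizers, in such a way that the extension and the embedding have a compressed description of size polynomial in $m$. We obtain one deterministic algorithm for the compressed word problem in all $\F$-groups, running in time $2^{\poly(m)}\poly(n)$ on words of compressed size $n$, and the same bound for the word problem in their automorphism groups. The algorithm also accepts $\F$-groups given as coordinate groups of systems of equations. For such input, time $\poly(m+n)$ is impossible unless $\mathrm{NP}=\mathrm{RP}$.
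\end{abstract}

\tableofcontents

\section{Preliminaries}

The \emph{compressed word problem} asks whether a word, given by a straight-line program, is trivial in a group. Lohrey \cite{Loh} solved it in polynomial time for free groups, and Schleimer \cite{Sch} deduced a polynomial time solution to the word problem in their automorphism groups. Macdonald \cite{Mac} extended both results to every $\F$-group, using the theorem of Kharlampovich and Myasnikov \cite{KM} that such a group embeds in an iterated extension of centralizers. Polynomial time algorithms for the compressed word problem have since been found for hyperbolic groups \cite{HLS} and for groups hyperbolic relative to free abelian subgroups \cite{HR}, a class which contains the $\F$-groups.

In these results the group is fixed. The embedding of \cite{KM} can be found effectively (see also \cite{KMac,GW}), but we know of no published bound on its size. Even when it is given, the constant in the reduction of \cite{Mac} is exponential in the length of the chain of extensions. One obtains a uniform algorithm by treating the word as an inequation over a free group \cite{DGH}, but its running time is exponential in the size of the compressed word.

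Here the group is part of the input. We bound the size of the embedding by a polynomial in the size of the presentation (Theorem~\ref{Thm:Embed}), derive a uniform algorithm which is polynomial in the size of the word (Theorem~\ref{Thm:Main}), and give a lower bound for its dependence on the presentation (Theorem~\ref{Thm:Lower}). Throughout, $\poly$ and $O(\cdot)$ involve absolute constants only.

\subsection{Compressed words and power programs}

A \emph{power program} over an alphabet $Y$ is a list of rules, one for each of the non-terminals $A_1,\ldots,A_s$, of the forms
\[
A_i\to y,\qquad A_i\to A_jA_k,\qquad A_i\to A_j^{-1},\qquad A_i\to A_j^{e},
\]
where $y\in Y\cup\{1\}$, $j,k<i$ and $e\in\Z$. Each non-terminal has a \emph{value} in the free group $F(Y)$. A rule of the last form is a \emph{power rule} with \emph{base} $A_j$. The \emph{size} of the program is $s$, \emph{however large the exponents are}. A \emph{straight-line program} (SLP) is a program without power rules. Repeated squaring replaces a power rule by $O(\log(2+|e|))$ other rules.

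A program \emph{computes} a homomorphism if the image of each generator is the value of a specified non-terminal. Sizes add when homomorphisms are composed. A presentation $\langle X\mid\mathcal{R}\rangle$ has \emph{size} $m$ if $|X|\le m$ and the relators are values in an SLP of size at most $m$. A presentation of total length $m$ thus has size $O(m)$.

\begin{lemma}[\cite{Loh}, {\cite[Theorem 3.3]{Sch}}]\label{Lem:Free}
Given an SLP over a fixed alphabet, one can compute the reduced lengths of its values in polynomial time.
\end{lemma}

\subsection{Fully residually free groups and extensions of centralizers}

A group is \emph{fully residually free} if every finite set of non-trivial elements survives under some homomorphism to a free group. The finitely generated ones are the \emph{$\F$-groups}, or limit groups. For any group $G$, let $\RF(G)$ be the quotient of $G$ by the intersection of the kernels of its homomorphisms to free groups. If $G=\langle X\mid\mathcal{R}\rangle$, then $\RF(G)$ is the coordinate group of the system $\mathcal{R}=1$. If $G$ is an $\F$-group, then $\RF(G)=G$.

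A \emph{parametric program} $\PP$ is a power program whose exponents, in order of appearance, are distinct variables $t_1,\ldots,t_k$. Its values lie in a group $H(\PP)=H_k$ defined as follows. Put $H_0=F(Y)$. Let $u_i\in H_{i-1}$ be the value of the base of the $i$th power rule. If $u_i\neq1$, form the \emph{extension of a centralizer}
\[
H_i=\langle H_{i-1},s_i\mid [s_i,C_{H_{i-1}}(u_i)]=1\rangle .
\]
If $u_i=1$, put $H_i=H_{i-1}$ and $s_i=1$. In either case the power rule has value $s_i$. So a parametric program is a chain of extensions of centralizers in which the $u_i$ are compressed words.

For $q\in\Z^k$ there is a retraction $\varphi_q:H(\PP)\to F(Y)$ with $\varphi_q(s_i)=\varphi_q(u_i)^{q_i}$. It takes the values of $\PP$ to those of the power program obtained by setting $t=q$.

\begin{example}
A program over $\{a,b\}$ whose only power rule computes $[a,b]^t$ has $H(\PP)=\langle a,b,s\mid[s,[a,b]]=1\rangle$. The elements $a$, $b$, $sas^{-1}$, $sbs^{-1}$ generate the orientable surface group of genus two.
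\end{example}

We regard $F(Y)$ as a subgroup of the kernel of $\SL_2(\Z)\to\SL_2(\Z/3)$.

\begin{lemma}\label{Lem:Analytic}
Let $g_1,\ldots,g_N\in H(\PP)$.
\begin{enumerate}
\item If $\varphi_q(g_1)=1$ for all $q$ in a product of infinite subsets of $\Z$, then this holds for all $q\in\Z^k$.
\item The set of tuples $(\varphi_q(g_1),\ldots,\varphi_q(g_N))$, $q\in\Z^k$, has irreducible Zariski closure in $\SL_2^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal{O}$ be the ring of power series in $t_1,\ldots,t_k$ over the $3$-adic integers whose coefficients tend to zero. The group $I+3M_2(\mathcal{O})$ is closed under $g\mapsto\exp(t_i\log g)$. Hence the entries of $\varphi_q(g_j)$, as functions of $q$, belong to $\mathcal{O}$. By Strassmann's theorem, applied to one variable at a time, an element of $\mathcal{O}$ which vanishes on a product of infinite sets is zero. This gives (1). It also gives (2), since $\mathcal{O}$ is an integral domain.
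\end{proof}

\section{The uniform compressed word problem in $\F$-groups}

This section is devoted to the following two results.

\begin{theorem}\label{Thm:Main}
There is a deterministic algorithm which, given a presentation of size $m$ of a group $G$ and an SLP of size $n$ for a word $w$ in its generators, decides whether $w=1$ in $\RF(G)$ in time $2^{\poly(m)}\poly(n)$.

If $\RF(G)$ is an $\F$-group, there is a string of length $\poly(m)$, depending only on the presentation, given which the same question is decided in time $\poly(m+n)$.
\end{theorem}

\begin{theorem}\label{Thm:Embed}
Let $G$ have a presentation of size $m$, and let $\pi$ be a homomorphism from $G$ to an $\F$-group. Then some parametric program $\PP$ over $\{a,b\}$, of size $\poly(m)$, computes a homomorphism $\rho:G\to H(\PP)$ with $\ker\rho\subseteq\ker\pi$. In particular, if $G$ is an $\F$-group then such a program computes an embedding of $G$.
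\end{theorem}

We first solve the compressed word problem in $H(\PP)$. We then show that power programs lift to parametric programs. The main work, in \S\S\ref{Sec:Quad}--\ref{Sec:Gap}, is to show that every homomorphism from $G$ to a free group can be approximated by power programs of size $\poly(m)$.

\subsection{Algorithm for extensions of centralizers}

We use Baumslag's method of big powers \cite{Bau}, quantitative forms of which appear in \cite{Mac,Sol,LM}. Unlike \cite{Mac}, we choose the exponents from the bottom of the chain upwards.

\begin{proposition}\label{Prop:Tower}
Given a parametric program $\PP$ of size $n$ over $\{a,b\}$, one can compute in time $\poly(n)$ a vector $q$ such that $\varphi_q$ kills no non-trivial value of $\PP$. Hence one can decide in time $\poly(n)$ which values are trivial in $H(\PP)$.
\end{proposition}
\begin{proof}
Every value is a word of length at most $2^n$ in $a,b,s_1,\ldots,s_k$. Put $L_i=4^{k-i}2^n$ and $L=L_0$. We choose $q_1,q_2,\ldots$ so that the resulting map $\varphi$ on $H_i$ sends each generator to a word of length at most $(10L)^i$, and kills no non-trivial element of length at most $L_i$.

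Suppose this is done for $i-1$. Put $\lambda=L(10L)^{i-1}$ and $u=\varphi(u_i)$. If $u=1$ then $u_i=1$, and we take $q_i=0$. Otherwise let $\ell=|u^2|-|u|$ be the cyclically reduced length of $u$, and take $q_i=\lceil 9\lambda/\ell\rceil$. Since $|u|\le\lambda$, we have $|u^{q_i}|\le10\lambda=(10L)^i$. The $q_i$ have $O(n^2)$ bits, so Lemma~\ref{Lem:Free} computes them in polynomial time.

Let $w=g_0s_i^{a_1}g_1\cdots s_i^{a_r}g_r\ne1$ have length at most $L_i$, with $g_j\in H_{i-1}$. Without increasing the length, we may assume that all $a_j\neq0$ and that $[g_j,u_i]\ne1$ for $0<j<r$. These commutators have length at most $L_{i-1}$, so they survive under $\varphi$. If $r=0$ we are done by induction. Otherwise $\varphi(w)$ is conjugate to
\[
g_0'v^{a_1q_i}g_1'\cdots v^{a_rq_i}g_r',
\]
where $v$ is cyclically reduced of length $\ell$, $|g_j'|\le2\lambda$, and $[g_j',v]\neq1$ for $0<j<r$. For such $j$, the axis of $v$ in the Cayley tree overlaps its translate by $g_j'$ in length less than $2\ell$. Free reduction therefore removes at most $2\lambda+2\ell\le4\lambda$ letters from each end of each power. Each power has length at least $9\lambda$, so $\varphi(w)\ne1$.
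\end{proof}

Any finite subset of $H(\PP)$ can be added to the values of $\PP$ without new power rules. So every finite set of non-trivial elements survives under some $\varphi_q$.

\subsection{Normal form}

A power program is in \emph{normal form} if the bases of its power rules can be listed as $B_1,\ldots,B_k$, with values $p_1,\ldots,p_k$, so that
\begin{enumerate}
\item each $p_i$ is non-trivial, cyclically reduced and not a proper power;
\item $p_j$ is not conjugate to $p_i^{\pm1}$ for $j\ne i$;
\item $B_i$ is defined before every power rule with base $B_j$, $j\ge i$.
\end{enumerate}
A \emph{factor rule} returns a specified subword of the reduced value of an earlier non-terminal. The next lemma adapts Hagenah's elimination of such rules \cite{Hag}.

\begin{lemma}\label{Lem:NF}
The values of a power program of size $s$, even one with factor rules, are among the values of a power program in normal form of size $O(s^2)$.
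\end{lemma}
\begin{proof}
We first rewrite the program with $O(s)$ rules, factor rules allowed, so that no cancellation occurs. A reduced product is a prefix of the first term followed by a suffix of the second. For a non-trivial power $u^e$, write $u=cv^dc^{-1}$ without cancellation, with $v$ cyclically reduced and not a proper power. Then $c$ and $v$ are subwords of $u$. If $v$ is conjugate to $p_i^{\pm1}$ for a base already listed, then $v^{de}$ or its inverse is a subword of a positive power of $p_i$. Otherwise we list $v$ as the next base.

Now remove the factor rules in order, writing each subword as $P^{-1}P'$ for two prefixes $P,P'$. A prefix of the value of a rule is obtained, with $O(1)$ new rules, from values already available and a prefix of \emph{one} earlier value. This is clear for products and inverses. A prefix of $p_i^e$ is $p_i^{e'}$ times a prefix of $p_i$. A prefix of a subword $P^{-1}P'$ is $P^{-1}P''$, where $P$ is already available. So each prefix costs $O(s)$ rules, and condition (3) is preserved.
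\end{proof}

We next vary the exponents. The idea comes from Bulitko's lemma on the exponent of periodicity (see \cite{KP}). For an integer vector $\mathbf{e}$, let $\Lambda_s(\mathbf{e})$ be the set of integer vectors $\mathbf{x}$ satisfying every integer equation $\mathbf{a}\cdot\mathbf{x}=c$ that holds at $\mathbf{e}$ and has $|\mathbf{a}|_1+|c|\le3\cdot13^s$.

\begin{lemma}\label{Lem:Pump}
In a power program of size $s$, let $B$ have a non-trivial, cyclically reduced value $p$ which is not a proper power. Let $\mathbf{e}$ be the vector of exponents of the rules with base $B$. Suppose that no other base has value conjugate to a power of $p$. Then every trivial value remains trivial when $\mathbf{e}$ is replaced by any $\mathbf{e}'\in\Lambda_s(\mathbf{e})$.
\end{lemma}
\begin{proof}
Call the translates $\ell$ of the oriented axis of $p$ in the Cayley tree \emph{lines}, and let $p_\ell$ be the corresponding conjugates of $p$. Distinct lines overlap in length less than $|p|$. Let $d_\ell(x,y)$ be the signed distance between the projections of $x$ and $y$ to $\ell$, divided by $|p|$. For a real number $z$ and a group element $u$, put
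\[
\|z\|=\min_{\mathbf{a}\text{ integral}}\bigl(|\mathbf{a}|_1+|z-\mathbf{a}\cdot\mathbf{e}|\bigr),\qquad
\nu(u)=\max_\ell\|d_\ell(1,u)\|.
\]
Then $\nu(uv)\le\nu(u)+\nu(v)$ and $\nu(u^{-1})=\nu(u)$. Also $\nu\le1$ on letters and on the elements $p^{e_j}$.

We claim that $\nu(g^k)\le11\nu(g)+2$ for all $k$ if $g$ is not conjugate to a power of $p$. Fix $\ell$. It overlaps the axis of $g$ in length less than $|p|+\tau$, where $\tau$ is the translation length of $g$. Let $o_i$ be the projection of $g^i$ to that axis. The line $\ell$ contains edges of at most two of the segments $[g^i,o_i]$. Call the other indices \emph{good}; for these, $g^i$ and $o_i$ have the same projection to $\ell$. Choose good $i\in[0,2]$ and $j\in[k,k+2]$. Then
\[
\|d_\ell(1,g^k)\|\le4\nu(g)+\|d_\ell(o_i,o_j)\|.
\]
If $\tau\le|p|$, the last term is less than $2$. Otherwise, for some $l$, the projection of $o_n$ to $\ell$ is constant for $n\le l$ and for $n\ge l+3$. We may then replace $i,j$ by good indices in $[l-2,l+5]$, and the last term is at most $7\nu(g)$. This proves the claim. It follows that $\nu\le C:=13^s$ on all values of the program, and on all powers of the bases other than $B$.

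For $\|z\|\le C$, put $\chi(z)=\mathbf{a}\cdot(\mathbf{e}'-\mathbf{e})$, where $|\mathbf{a}|_1+|z-\mathbf{a}\cdot\mathbf{e}|\le C$. Since $\mathbf{e}'\in\Lambda_s(\mathbf{e})$, this does not depend on $\mathbf{a}$, and $\chi(z+z')=\chi(z)+\chi(z')$ whenever all three terms are defined. Also $\chi(z)=0$ for $|z|\le2$.

Say that a line is \emph{long} on a segment if it overlaps it in length at least $|p|$. The lines long on $[x,y]$ are linearly ordered along it. If $\nu(x^{-1}y)\le C$, let $c(x,y)$ be the product of $p_\ell^{\chi(d_\ell(x,y))}$ over these lines, in this order. We claim that
\begin{equation}\label{Eqn:Cocycle}
c(x_1,x_3)=c(x_1,x_2)\,c(x_2,x_3)
\end{equation}
whenever all three terms are defined. Consider the tripod spanned by the $x_i$. Lines long on no leg contribute nothing. A line long only on the leg of $x_i$ has exponent $0$ on the opposite side of the triangle, and so has the same exponent on the two sides leaving $x_i$. Let $c_i$ be the ordered product of these contributions. At most one line $\ell$ is long on two legs, since two such lines would share a segment of length $|p|$ at the centre. Thus $c(x_i,x_j)=c_i\,p_\ell^{\chi(d_\ell(x_i,x_j))}c_j^{-1}$, with no middle factor if there is no such line. This gives (\ref{Eqn:Cocycle}).

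Put $u^*=c(1,u)u$. By (\ref{Eqn:Cocycle}) and equivariance, $(uv)^*=u^*v^*$ whenever the terms are defined. Letters are unchanged, and $(p^{e_j})^*=p^{e_j'}$. The value of $B$ does not depend on $\mathbf{e}$. By induction on the rules, a non-terminal with old value $u$ has new value $u^*$. Since $1^*=1$, we are done.
\end{proof}

\begin{proposition}\label{Prop:Lift}
Let $G$ have a presentation of size $m$, and let $h:G\to F(a,b)$ be computed by a power program of size $s_0$. Then a parametric program $\PP$ of size $\poly(m+s_0)$ computes a homomorphism $\rho:G\to H(\PP)$ with $h=\varphi_q\rho$ for some $q$.
\end{proposition}
\begin{proof}
Append the SLP for the relators and pass to a normal form, of size $s$. Let $\mathbf{e}^i$ be the vector of exponents of the rules with base $B_i$. The set $\Lambda_s(\mathbf{e}^i)$ is defined by at most $s$ equations with coefficients of $O(s)$ bits. So it has the form $\mathbf{v}_0+\Z\mathbf{v}_1+\cdots+\Z\mathbf{v}_l$, with $l\le s$ and vectors of $\poly(s)$ bits \cite[Chapter 5]{Schr}. Introduce power rules $B_i^{t_{i1}},\ldots,B_i^{t_{il}}$. From these, repeated squaring computes the powers of $B_i$ whose exponents are the entries of $\mathbf{v}_0+\sum_j t_{ij}\mathbf{v}_j$. Using these powers in place of the old power rules, for all $i$, gives a parametric program $\PP$ of size $\poly(s)$. It has the original values at some parameter $q=(q^1,\ldots,q^k)$.

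By Proposition~\ref{Prop:Tower}, it remains to show that the relators vanish at all parameters. We show by downward induction on $i$ that they vanish at $(q^1,\ldots,q^i,x^{i+1},\ldots,x^k)$ for all $x^j$. This is true for $i=k$. Assume it for $i$.

If an element of a free group is not conjugate into a given cyclic subgroup, the same holds in some finite quotient \cite{Dye,RZ}. Choose a finite quotient, of order $d$, in which no $p_j$ with $j\ne i$ is conjugate to a power of $p_i$. If $x^j\equiv q^j \pmod d$ for all $j>i$, the values of the program in this quotient are unchanged, and $B_i$ still has value $p_i$. Lemma~\ref{Lem:Pump} then lets us replace $q^i$ by any $x^i$. Lemma~\ref{Lem:Analytic}(1) removes the congruence conditions.
\end{proof}

\subsection{Quadratic systems}\label{Sec:Quad}

We treat quadratic equations by means of surfaces, following Culler \cite{Cul}. Two standard facts are needed about a compact connected surface $\Sigma$ with non-empty boundary. Fix based boundary loops $c_0,\ldots,c_l$, coherently oriented if $\Sigma$ is orientable. A \emph{standard system} is a family of arcs cutting $\Sigma$ into a disc with boundary word
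\[
c_0\prod_j z_jc_jz_j^{-1}\prod_i[a_i,b_i]\qquad\text{or}\qquad c_0\prod_j z_jc_jz_j^{-1}\prod_i a_i^2 .
\]
Any two standard systems differ by an element of the mapping class group $\Mod(\Sigma)$, which fixes the boundary pointwise.

\begin{enumerate}
\item[(S1)] The cut-and-paste classification of surfaces turns a decomposition with $N$ cells into a standard system in $\poly(N)$ steps, each a substitution of length $O(N)$. So SLPs of size $\poly(N)$ express the standard arcs in terms of the edges. If all vertices lie on the boundary, such SLPs also express the edges in terms of the standard arcs and the boundary edges.
\item[(S2)] $\Mod(\Sigma)$ is generated by an explicit finite list of Dehn twists and at most one crosscap slide $y$, whose square is a Dehn twist. See \cite[\S4.4, \S9.3]{FM} for the orientable case and \cite[\S\S2--3]{KO} for the non-orientable case. The curves defining these maps cross a standard system of $N$ arcs $\poly(N)$ times.
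\end{enumerate}

\begin{lemma}\label{Lem:Quad}
Consider a system of equations over $F(E)$ with at most $N$ unknowns, each occurring twice or not at all. Suppose that it has at most $N$ occurrences of coefficients, and that these are values of a power program of size $N$. Let $\alpha$ be a solution and $\psi:F(E)\to F(Y)$ a homomorphism. Let $S$ be a finite set of words in the unknowns and $E$, with $1\notin\psi\alpha(S)$. Then there is a solution $\theta$ in some $F(E\sqcup Z)$, computed by a power program of size $\poly(N)$, with $1\notin(\psi*\id)\theta(S)$.
\end{lemma}
\begin{proof}
Insert the coefficient $1$ between cyclically consecutive symbols. Take a polygon for each equation and glue the sides carrying the same unknown. We get a surface $\Sigma$, possibly disconnected, with all vertices on its boundary. Apart from the unknowns which do not occur, a solution is a homomorphism from the fundamental groupoid of $\Sigma$ with prescribed values on the boundary edges. So $\Mod(\Sigma)$ acts on the solutions.

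Represent $\alpha$ by a map to a rose which reads reduced words along the boundary edges and is transverse to the midpoints of the petals. The preimage of the midpoints consists of disjoint labelled arcs and two-sided circles. Discard the circles which bound discs. No arc cuts off a disc without vertices, since the boundary words are reduced. By an Euler characteristic count, the components fall into $O(N)$ parallel families, lying in disjoint rectangles and annuli. Cut each annulus along a transversal, and extend to a decomposition of $\Sigma$ with $O(N)$ cells. Every edge other than a transversal reads $1$ or a subword of a coefficient.

Assign a new letter to each transversal and to each unknown which does not occur, and let $Z$ be the set of these letters. The boundary of each cell still reads $1$. So we have a solution $\theta_1$ in $F(E\sqcup Z)$ which specializes to $\alpha$. In particular $1\notin\psi'\theta_1(S)$, where $\psi'=\psi*\id$.

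Apply (S1) to both decompositions, and let $\eta\in\Mod(\Sigma)$ carry the standard systems of the original one to those of the new one. By (S1) and Lemma~\ref{Lem:NF}, $\theta_1\eta$ has a power program of size $\poly(N)$. Let $\mathcal{T}$ consist, for each component of $\Sigma$, of the twists in (S2), their conjugates by $y$, and $y^2$. Then $\langle\mathcal{T}\rangle$ is normal in $\Mod(\Sigma)$, and each coset is represented by a product of slides, at most one for each component. Hence $\theta_1\in\theta_2\langle\mathcal{T}\rangle$ for a solution $\theta_2$ with a power program of size $\poly(N)$. For $\tau\in\mathcal{T}$, the action of $\tau^k$ is computed by a program of size $\poly(N)$ with a single power rule, of exponent $k$.

Given $\tau_1,\ldots,\tau_d\in\mathcal{T}$, let $V\subseteq\SL_2^N$ be the Zariski closure of
\[
\{\psi'\theta_2\tau_1^{k_1}\cdots\tau_d^{k_d}\mid k\in\Z^d\}.
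\]
It is irreducible by Lemma~\ref{Lem:Analytic}(2). If $V\tau\not\subseteq V$ for some $\tau\in\mathcal{T}$, then appending $\tau$ to the list increases $\dim V$. So for some list with $d\le3N$ we have $V\tau\subseteq V$, and hence $V\tau=V$, for all $\tau\in\mathcal{T}$. Then $\psi'\theta_1\in V$. Killing no element of $S$ is an open condition, so some $\theta=\theta_2\tau_1^{k_1}\cdots\tau_d^{k_d}$ is as required.
\end{proof}

\subsection{Bands and scales}\label{Sec:Bands}

The point of the next proposition is that its bound depends on neither $h$ nor $S$.

\begin{proposition}\label{Prop:Dense}
Let $G$ have a presentation of size $m$, let $h$ be a homomorphism from $G$ to a free group, and let $S\subseteq G$ be finite with $1\notin h(S)$. Then a power program of size $\poly(m)$ computes a homomorphism $h':G\to F(a,b)$ with $1\notin h'(S)$.
\end{proposition}

We examine the cancellation in the relators at every scale. The scales split into polynomially many ranges of two kinds. On the first kind $h$ can be compressed directly, and on the second the equations reduce to a quadratic system. The setting is that of the Makanin--Razborov process and the Rips machine (see \cite{KM,BF}). The narrowing of bands comes from \cite{GLP}, and the removal of redundant ends is modelled on Gaboriau's independent generators \cite{Gab}.

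We call a word or homomorphism \emph{small} if it has a power program of size $\poly(m)$.

\paragraph{Bands.}
By adding a generator for each non-terminal, we may assume that there are $O(m)$ generators $x_i$ and $O(m)$ relators, all of length at most three. Let $U$ be a segment whose unit edges spell the reduced word
\[
\#\cdots\#\,h(x_1)\,\#\,h(x_2)\,\#\cdots\#\,h(x_l)\,\#\cdots\# .
\]
Here $\#$ is a new letter, and the outer blocks are long enough to contain all points mentioned below. The cancellation in a relator is described by at most three label-preserving isometries between subsegments of $U$. We call them \emph{bands}, and let $\beta=O(m)$ be their number. The \emph{cuts} are the endpoints of their domains and ranges and of the segments $h(x_i)$.

Segments are oriented. For $i\ge j$, let $J(i,j)$ be the part of $J$ running from distance $i$ to distance $j$ before its terminal point. An \emph{end} $e$ of a band is a choice of orientation $I_e$ of its domain, and $I_e'$ denotes the image of $I_e$. Fix a linear order on the $2\beta$ ends.

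A \emph{chain} is a sequence of segments, each carried to the next by a specified band or its inverse. Segments joined by a chain are \emph{equivalent}. A step of a chain exchanges $I_g(l+\delta,\delta)$ and $I_g'(l+\delta,\delta)$ for some end $g$. We say that it \emph{passes $g$ at distance $\delta$}. It \emph{touches} $g$ if $\delta=0$, and it touches the opposite end if $l+\delta=|I_g|$. Since $U$ is reduced, equivalent segments which meet differ by a translation, never by a reflection.

\paragraph{The graphs $\Gamma_r$.}
For $r\in\frac12\Z$, $r\ge0$, \emph{narrow} each band by restricting it to the points at distance at least $r$ from both endpoints of its domain. Let $\Gamma_r$ be the quotient of $U$ by the narrowed bands. For $r>0$, two points are identified exactly when their $r$-neighbourhoods are equivalent. The labels descend to $\Gamma_r$, so $U\to\Gamma_r$ is an immersion. Let $r_0\ge1$ be the least power of two which bounds the lengths of the bands. Then $\Gamma_{r_0}=U$.

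The map $\Gamma_r\to\Gamma_{r-1/2}$ is composed of Stallings folds and one identification of two points for each band of length $2r-1$. Call $r$ \emph{singular} if this map is not injective on $\pi_1$. The identifications are injective on $\pi_1$ and raise the rank by at most $\beta$ in total. A fold is a homotopy equivalence or lowers the rank. Hence every $\Gamma_r$ has rank at most $\beta$, and there are at most $\beta$ singular values.

\paragraph{Critical numbers.}
For an integer $j\ge0$ with $2j+2\le|I_e|$, call $e$ \emph{$j$-redundant} if $I_e(2j+1,0)$ and $I_e'(2j+1,0)$ are joined by a chain whose steps touch only ends preceding $e$. Passing to terminal subsegments shows that $e$ is then $j'$-redundant for all $j'<j$. Let $j_e$ be the largest such $j$, if there is one.

The \emph{primary numbers} are $1$, $r_0$, the lengths of the bands, and those singular values and numbers $j_e$ which are at least $1$. Fix a sufficiently large power of two $K=O(m)$. For consecutive primary numbers $a<a'$ with $a'\ge K^4a$, put $T=\lfloor a'/4\rfloor$, and call a band \emph{long} if its length is at least $a'$. The other bands have length at most $a$. For each end $e$ of a long band, record the following numbers.
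\begin{enumerate}
\item[(i)] The least $\kappa_e$ such that, for some integer $0\le\delta\le\kappa_e$, the class of $I_e(T+\delta,\delta)$ contains two segments differing by a translation of length $d$ with $0<d\le\kappa_e$. We put $\kappa_e=\infty$ if there is none.
\item[(ii)] If $e$ is $T$-redundant, fix a chain $\mathcal{C}_e$ witnessing this. For every end $g$ that it passes, record the least distance at which it does so.
\end{enumerate}
The \emph{critical numbers} are the primary numbers together with, for each pair $a<a'$ as above, the number $T$ and the recorded numbers in $[1,T]$. There are $O(m^3)$ of them.

A \emph{gap} is a pair of consecutive critical numbers $\sigma<\sigma'$ with $\sigma'\ge K^4\sigma$. To it we attach the powers of two
\[
D\in[K\sigma,2K\sigma),\qquad R\in(\sigma'/(2K),\sigma'/K].
\]
Listing the gaps from the top gives $\poly(m)$ scales
\begin{equation}\label{Eqn:Scales}
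r_0>R_1>D_1>R_2>D_2>\cdots>0 .
\end{equation}
Call a power of two $\lambda\ge1$ \emph{active} if it is within a factor $K^3$ of a critical number. Let $M$ consist of the endpoints of $U$ and the points $x+j\lambda$, where $x$ is a cut, $\lambda$ is active and $j$ is an integer with $|j|\le8$. Then $|M|\le\poly(m)$.

For $r$ in (\ref{Eqn:Scales}), take the image of $M$ as the vertex set of $\Gamma_r$. It includes the images of the endpoints of the narrowed bands, and therefore all branch points. The set $E_r$ of edges has at most $|M|+\beta$ elements. We call them \emph{letters}, to distinguish them from unit edges. A segment $J$ whose endpoints map to vertices reads a reduced word $[J]_r\in F(E_r)$. For $r'>r$, the quotient map induces $f:F(E_{r'})\to F(E_r)$.

The next lemma adapts an argument of Plandowski and Rytter \cite{PR}.

\begin{lemma}\label{Lem:Short}
Let $r<r_0$ be in (\ref{Eqn:Scales}). Let $\lambda\ge\max(r,1)$ be a power of two such that all integral powers of two in $[r/4,\lambda]$ are active. Then $[J]_r$ is small whenever it is defined and $|J|\le\lambda$.
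\end{lemma}
\begin{proof}
First let $r>0$ and $|J|\le r/4$. Let $J^+$ be the $r/4$-neighbourhood of $J$. Suppose that two points of $J$ at distance $d>0$ are identified in $\Gamma_r$. Their $r$-neighbourhoods are equivalent, so the path of $J^+$ in $\Gamma_{r/2}$ has period $d$. By the theorem of Fine and Wilf, all such $d$ are multiples of the least period of this path. Hence the image of $J$ in $\Gamma_r$ maps to $\Gamma_{r/2}$ through a circle. There is no singular value in $(r/2,r]$, so this image has rank at most one. Thus $[J]_r=uv^ku'$ with $|u|,|v|,|u'|\le|E_r|$, and this word is small.

Next, any segment $J$ either embeds in $\Gamma_r$, or can be moved by narrowed bands so as to contain a point $x\pm r$ with $x$ a cut. For suppose that it cannot be so moved. Then a narrowed band defined at one point of a copy of $J$ is defined on the whole copy. If two points of $J$ were identified, some composition $\gamma$ of narrowed bands and their inverses would translate $J$ to a different segment meeting $J$. Then $\gamma$ would be defined on $\gamma J,\gamma^2J,\ldots$, which is impossible in $U$.

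Consider the windows $W(x,\mu)=[x-\mu,x+\mu]$ about the cuts. If $r>0$, then $W(x,2r)$ is a union of $16$ segments of length $r/4$. If $r=0$, then $W(x,2)$ reads at most four letters. For a power of two $\mu$ with $\max(2r,2)\le\mu\le\lambda$, the window $W(x,2\mu)$ is a union of eight segments of length $\mu/2$ with endpoints in $M$. By the preceding paragraph, each reads at most $|E_r|$ letters or a subword of some $[W(x',\mu)]_r$. In the same way, $[J]_r$ has at most $|E_r|$ letters or is a subword of some $[W(x',2\lambda)]_r$. We thus have a program with factor rules of size $\poly(m)$, and Lemma~\ref{Lem:NF} applies.
\end{proof}

\begin{lemma}\label{Lem:Transition}
If $r'>r$ are consecutive in (\ref{Eqn:Scales}) and are not the two scales of one gap, then $f:F(E_{r'})\to F(E_r)$ is small.
\end{lemma}
\begin{proof}
Lemma~\ref{Lem:Short} applies with $\lambda=r'$. Consider the segments of $U$ which read a given letter of $E_{r'}$. If one has an interior point at distance less than $r'$ from a cut $x$, then its length is at most $r'$, because $x,x\pm r'\in M$. The image of the letter is then small. Otherwise, every band defined at one of their interior points is still defined there after narrowing by $r'$. The open edge then embeds in $\Gamma_r$, and its image has at most $|E_r|$ letters.
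\end{proof}

\subsection{Crossing a gap}\label{Sec:Gap}

Consider the pairs $(I_e,I_e')$ for all ends $e$. Consider also, for each gap, the pairs $(I_e(D,0),I_e'(D,0))$ for the ends of the bands which are long for that gap. Let $\NN_r$ be the normal closure in $F(E_r)$ of the words $[J]_r[J']_r^{-1}$, over all these pairs $(J,J')$. Then $f(\NN_{r'})\subseteq\NN_r$ and $\NN_0=1$.

\begin{lemma}\label{Lem:Gap}
Let $R>D$ be the scales of a gap. Let $\psi:F(E_D)\to F(Y)$ kill $\NN_D$, and let $S'\subseteq F(E_R)$ be finite with $1\notin\psi f(S')$. Then there is a small homomorphism $\theta:F(E_R)\to F(E_D\sqcup Z)$ such that $(\psi*\id)\theta$ kills $\NN_R$ and kills no element of $S'$.
\end{lemma}
\begin{proof}
The gap $\sigma<\sigma'$ lies between two consecutive primary numbers, and $\sigma'\le T$ for the corresponding $T$. Until Step 4 we consider only ends of long bands. Such an end is $j$-redundant either for all $j\in[D,T]$ or for none. In the first case we call it \emph{redundant}. We call $e$ \emph{periodic} if $\kappa_e<\sigma'$, which forces $\kappa_e\le\sigma$. To each end we attach the equation
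\[
(Q_e)\qquad \theta[I_e(R,D)]_R=\theta[I_e'(R,D)]_R .
\]
The map $f$ satisfies all these equations. Call a letter of $E_R$ \emph{fixed} if it occurs in a window $W(x,2D)$, or in $I_e(R,2D)$ or $I_e'(R,2D)$ for a periodic end $e$.

\medskip
\emph{Step 1. If $\theta$ agrees with $f$ on the fixed letters, and satisfies $(Q_e)$ whenever $e$ is neither periodic nor redundant, then it satisfies every $(Q_e)$.}

This is clear for periodic $e$. Let $e$ be redundant and not periodic. The chain $\mathcal{C}_e$ cannot pass an end at two different distances less than $R$, since this would give $\kappa_e<R$. By (ii), each of its steps therefore has distance $\delta\ge R$ or $\delta\le\sigma$. In the second case, draw an arrow of weight $\delta$ from $e$ to the end passed. Do this for all such $e$.

The arrows form no cycle. Indeed, arrows of weight zero decrease the order, so a simple cycle through $e$ would have total weight $0<\Delta\le2\beta\sigma$. Following the chains around the cycle shows that $I_e(T,0)$ is equivalent to $I_e(T+\Delta,\Delta)$. There is room for these shifts because the chains move segments of length $2T+1$. So $\kappa_e\le\Delta<\sigma'$, a contradiction. Arguing by induction along the arrows, we may assume $(Q_g)$ for every arrow $e\to g$.

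Regard $F(E_D\sqcup Z)$ as a subgroup of the free group on $Z$ and the unit edges of $\Gamma_D$. Extend $\theta$ to the unit edges of $\Gamma_R$ as follows. Within a fixed letter use the quotient map. Distribute the value of any other letter arbitrarily among its unit edges. We claim that $\theta(J(R,D))$ is constant as $J$ runs through $\mathcal{C}_e$. A step exchanges $I_g(R+\delta,D+\delta)$ and $I_g'(R+\delta,D+\delta)$. If $\delta\ge R$, these have the same image in $\Gamma_R$. If $\delta\le\sigma$, write
\[
\theta\bigl(I_g(R+\delta,D+\delta)\bigr)=\theta\bigl(I_g(R+\delta,R)\bigr)\,\theta\bigl(I_g(R,D)\bigr)\,\theta\bigl(I_g(D+\delta,D)\bigr)^{-1}.
\]
Replacing $I_g$ by $I_g'$ changes none of the three factors. For the first, the segments are identified in $\Gamma_R$. For the second, this is $(Q_g)$. For the third, the segments lie in fixed letters and are identified in $\Gamma_D$. This proves the claim, and with it $(Q_e)$.

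\medskip
\emph{Step 2. A forest.}

Form a graph whose nodes are the unit edges of $\Gamma_R$. For each end $e$ and each integer $j\in[D,R)$, it has a \emph{link} $e(j)$ joining $I_e(j+1,j)$ to $I_e'(j+1,j)$. Order the links by decreasing $j$, and then by the order of the ends. Suppose that the nodes of $e(j)$ are equal or are joined by earlier links. Then the segments of length $2j+1$ centred on the unit edges involved form a chain, which shows that $e$ is $j$-redundant. Hence \emph{the links of the non-redundant ends form a forest}. Let $\Phi$ be the subforest, on all the nodes, given by the periodic non-redundant ends. We show that the unit edges of the fixed letters lie in at most $KD/2$ components of $\Phi$.

Consider a step of a chain of segments of length at least $T$, passing $g$ at distance $\delta$. For $D\le j<2R$ it moves the node $J(j+1,j)$ across the link $g(j+\delta)$ if $j+\delta<R$, and otherwise does not move it.

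Let $e$ be periodic and redundant. An end $g$ passed by $\mathcal{C}_e$ at distance less than $R$ has $\kappa_g\le\sigma+R<\sigma'$, so it is periodic. Thus $\mathcal{C}_e$ joins the nodes of $e(j)$ by earlier links of periodic ends. By induction on the order of the links, every link of a periodic end has both nodes in one component of $\Phi$.

Now let $e$ be any periodic end, with $\delta,d\le\sigma$ as in (i). A chain in the class of $I_e(T+\delta,\delta)$ passes only periodic ends at distances less than $R$. So for $D\le j<2R$, the component of $J(j+1,j)$ is the same for all $J$ in this class. Two members of the class differ by a translation of length $d$, so this component depends only on $j$ modulo $d$. Hence $I_e(R,2D)$ and $I_e'(R,2D)$ meet at most $d$ components. The windows $W(x,2D)$ contain $O(mD)$ unit edges, and the bound $KD/2$ follows for large enough $K$.

Linked unit edges are identified in $\Gamma_D$. So the same argument shows that the paths of $I_e(R,2D)$ and $I_e'(R,2D)$ in $\Gamma_D$ have period $d$. The image under $f$ of a letter in one of them is therefore $v^kv'$, where $v$ and $v'$ are read by segments of length at most $d$. By Lemma~\ref{Lem:Short}, $f$ is small on every fixed letter.

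\medskip
\emph{Step 3. Reduction to a quadratic system.}

Start with the equations $(Q_e)$ for $e$ neither periodic nor redundant. While some non-fixed letter occurs exactly once in the current system, delete the equation containing it and call the letter \emph{eliminated}. Solving the deleted equations in reverse order expresses the eliminated letters in terms of the others. This defines a retraction $\omega$ of $F(E_R)$ with $f\omega=f$. It is small by Lemma~\ref{Lem:Short}, applied with $r=\lambda=R$.

In the remaining system, every non-fixed letter which occurs does so at least twice. Let $\mathcal{B}$ be the set of unit edges of these letters. The links of the remaining equations still form a forest after the components of $\Phi$ are contracted. By Step 2, there are at most $|\mathcal{B}|+KD/2$ of these links. So the members of $\mathcal{B}$ have at most $2|\mathcal{B}|+KD$ occurrences in total, and at most $KD$ of them occur more than twice. Therefore a non-fixed letter occurring more than twice has length at most $KD$. By Lemma~\ref{Lem:Short}, with $r=D$ and $\lambda=KD$, its image under $f$ is small.

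Replace these letters and the fixed letters by their images under $f$, and merge adjacent coefficients. The coefficients are small, again by Lemma~\ref{Lem:Short} with $r=\lambda=R$. Take as unknowns the letters which have been neither replaced nor eliminated. Each occurs twice or not at all. Apply Lemma~\ref{Lem:Quad} to the solution $f$ and the set $\omega(S')$, and compose the result with $\omega$. We obtain a small $\theta$ satisfying the hypotheses of Step 1, with $1\notin(\psi*\id)\theta(S')$.

\medskip
\emph{Step 4. The map $(\psi*\id)\theta$ kills $\NN_R$.}

Let $(J,J')$ be one of the pairs defining $\NN_R$. If $|J|\le D$, both segments consist of fixed letters, and we use the fact that $\psi$ kills $\NN_D$. Otherwise the pair comes from a long band and is a concatenation of pairs of three kinds: pairs $(I_e(D,0),I_e'(D,0))$, which we have just treated; pairs $(I_e(R,D),I_e'(R,D))$, which are covered by Step 1; and a pair identified in $\Gamma_R$.
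\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Dense}]
Represent $S$ by words in the generators. Let $\iota_r$ send $x_i$ to the word of $F(E_r)$ read by the segment $h(x_i)$. Then $\iota_r$ takes the relators into $\NN_r$, and $f\iota_{r'}=\iota_r$.

Going up the list (\ref{Eqn:Scales}), we construct homomorphisms $\psi_r$ from $F(E_r)$ to free groups which kill $\NN_r$ and no element of $\iota_r(S)$. Since $h$ factors through $\iota_0$, we can take $\psi_0=\id$. Across a gap we use Lemma~\ref{Lem:Gap}. At every other step we compose with $f$, which is small by Lemma~\ref{Lem:Transition}. There are $\poly(m)$ steps, and each adds $\poly(m)$ rules, independently of the size of the program built so far. So $\psi_{r_0}\iota_{r_0}$ is small and kills the relators. Finally, embed its target in $F(a,b)$ by sending the $i$th letter to $a^iba^{-i}$.
\end{proof}

\subsection{Algorithm for the compressed word problem}

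\begin{proof}[Proof of Theorem~\ref{Thm:Embed}]
Let $\mathcal{L}$ be the finite set of homomorphisms $G\to H(\PP)$ computed by parametric programs over $\{a,b\}$ of size at most $p(m)$. By Propositions~\ref{Prop:Dense} and~\ref{Prop:Lift}, the polynomial $p$ can be chosen, independently of $G$, so that
\begin{quote}
$(*)$ every finite subset of $G$ which survives under a homomorphism to a free group survives under some $\rho\in\mathcal{L}$.
\end{quote}
If each $\rho\in\mathcal{L}$ killed an element $w_\rho\notin\ker\pi$, then the set of all $w_\rho$ would contradict $(*)$.
\end{proof}

Each $H(\PP)$ is fully residually free, so the proof also shows that $G$ has at most $2^{\poly(m)}$ maximal quotients among $\F$-groups.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
List all parametric programs of size at most $p(m)$, with all assignments of non-terminals to the generators of $G$. There are $2^{\poly(m)}$ of these. Using Proposition~\ref{Prop:Tower}, keep those which kill the relators. This computes $\mathcal{L}$. The groups $H(\PP)$ are residually free, so by $(*)$ we have $w=1$ in $\RF(G)$ if and only if $\rho(w)=1$ for all $\rho\in\mathcal{L}$. By Proposition~\ref{Prop:Tower}, each of these tests takes time $\poly(m+n)$.

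If $\RF(G)$ is an $\F$-group, then by Theorem~\ref{Thm:Embed} some $\rho\in\mathcal{L}$ induces an embedding of it. Its program is the required string, and one test suffices.
\end{proof}

\subsection{Dependence on the presentation}

One cannot expect to replace the factor $2^{\poly(m)}$ in Theorem~\ref{Thm:Main} by a polynomial.

\begin{theorem}\label{Thm:Lower}
The problem solved in Theorem~\ref{Thm:Main} is $\mathrm{coNP}$-hard, even for words of length four. If it can be solved in polynomial time on all presentations for which $\RF(G)$ is an $\F$-group, then $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}
\begin{proof}
Given a 3-CNF formula in $k$ variables, let $X=\{a,b,x_1,\ldots,x_k\}$. For sets of words $V,W$ put
\[
V\vee W=\{[v,gwg^{-1}]\mid v\in V,\ w\in W,\ g\in X\cup\{1\}\}.
\]
Maximal cyclic subgroups of free groups are malnormal. So a homomorphism to a free group with non-abelian image kills $V\vee W$ exactly when it kills $V$ or $W$.

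Put $c=[a,b]$, $u=[c,a]$, and $y_{i,\epsilon}=c^{-\epsilon}x_i$ for $\epsilon\in\{0,1\}$. Define $G$ by the following polynomially many relators:
\[
\bigvee_{\epsilon}\{[y_{i,\epsilon},u]\}\ \text{ for each } i,\qquad
\bigvee_{\epsilon,\epsilon'}\{[y_{i,\epsilon},y_{j,\epsilon'}]\}\ \text{ for each } i<j,
\]
and, for each clause, $\bigvee\{[y_{i,\epsilon},u]\}$ over the pairs $(i,\epsilon)$ such that giving the $i$th variable the value $\epsilon$ satisfies the clause.

The homomorphisms from $G$ to free groups which kill $c$ are exactly those defined on $L=\Z^2*\Z^k$, where the factors have bases $\{a,b\}$ and $\{x_i\}$. Suppose that $h(c)\ne1$. Then $h$ is injective on $F(a,b)$, so $h(u)$ does not commute with $h(c)$. Thus for each $i$ exactly one $\epsilon_i$ has $h[y_{i,\epsilon_i},u]=1$. The assignment $\epsilon$ satisfies the formula, and $h$ factors through
\[
L_\epsilon=\langle X\mid [y_{i,\epsilon_i},u]=[y_{i,\epsilon_i},y_{j,\epsilon_j}]=1\ \ (1\le i,j\le k)\rangle .
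\]
Conversely, $L_\epsilon$ is a quotient of $G$ for every satisfying assignment. It is obtained from $F(a,b)$ by extending the centralizer of $u$, so it is an $\F$-group in which $c\neq1$.

Hence $c=1$ in $\RF(G)$ exactly when the formula is unsatisfiable, and in that case $\RF(G)=L$. Killing $c$ in $L_\epsilon$ gives $L$. So if $\epsilon$ is the only satisfying assignment, then $\RF(G)=L_\epsilon$. Both $L$ and $L_\epsilon$ are $\F$-groups. By \cite{VV}, deciding satisfiability in polynomial time for formulas with at most one solution implies $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

Two questions are not settled here. Theorem~\ref{Thm:Lower} allows $G\neq\RF(G)$, so it does not rule out time $\poly(m+n)$ when $G$ itself is promised to be an $\F$-group. Also, we give no bound on the time needed to single out an injective member of $\mathcal{L}$. The algorithm in the first part of Theorem~\ref{Thm:Main} does not need to do so.

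\section{Uniform word problem in automorphism groups of $\F$-groups}

The passage from compressed words to automorphisms is Schleimer's \cite{Sch}, and was applied to a fixed $\F$-group in \cite{Mac}. It now works with the group and the automorphisms as part of the input.

\begin{theorem}
Suppose that we are given a presentation $G=\langle X\mid\mathcal{R}\rangle$ of size $m$, and endomorphisms $\phi_1,\ldots,\phi_l$ of $\RF(G)$ described by SLPs for the images of $X$, of total size $n$. Then one can decide whether $\phi_1\cdots\phi_l$ is the identity in time $2^{\poly(m)}\poly(n)$. If $\RF(G)$ is an $\F$-group and the string of Theorem~\ref{Thm:Main} is given, then time $\poly(m+n)$ suffices.
\end{theorem}
\begin{proof}
Composing the SLPs gives, for each $x\in X$, an SLP of size $O(n)$ for $x^{-1}\,\phi_1\cdots\phi_l(x)$. Apply Theorem~\ref{Thm:Main} to these $|X|$ words.
\end{proof}

In particular, one algorithm solves the word problem in the automorphism groups of all $\F$-groups, for any generating automorphisms supplied together with their inverses. The degree of the polynomial in its running time is an absolute constant.

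\end{document}
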